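\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\da}{\partial}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\CD}{trCD}
\DeclareMathOperator{\DLA}{trDLA}

\begin{document}

\title{Transitive double Lie algebroids via pairs of connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Jotz Lean and Mackenzie proved that transitive double Lie algebroids
  over a fixed manifold are equivalent to transitive core diagrams. This
  paper gives a short proof of their theorem, in which neither the comma
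  double Lie algebroid nor its quotient appears.

  The double Lie algebroid is read off from two connections on the core,
  whose difference is the core bracket. All its compatibility conditions
  but one follow from this relation and its Lie derivative. The last one
  reduces to $\dr_\nabla^2=0$, because one of the connections can locally
  be chosen flat. The same relation extends each morphism of core
  diagrams uniquely, even if the target is not transitive.
\end{abstract}

\tableofcontents

\section{Introduction}

Mackenzie introduced double Lie algebroids as the infinitesimal
counterparts of double Lie groupoids
\cite{Mackenzie92,Mackenzie00,Mackenzie11}. The core $C$ of a double Lie
algebroid $(D;A,B;M)$ is itself a Lie algebroid, and the core-anchors
$\da_A$ and $\da_B$ map it to the two sides. These two morphisms have
commuting kernels and form the \emph{core diagram} $\mathcal C(D)$, shown
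on the right.
\[
  \xymatrix{D\ar[r]\ar[d]&B\ar[d]\\ A\ar[r]&M}
  \qquad\qquad\qquad
  \xymatrix{C\ar[r]^{\da_B}\ar[d]_{\da_A}&B\\ A&}
\]
Both $D$ and $\mathcal C(D)$ are said to be \emph{transitive} when $\da_A$
and $\da_B$ are onto. Write $\DLA(M)$ and $\CD(M)$ for the categories of
transitive double Lie algebroids and of transitive core diagrams over $M$.

Brown and Mackenzie \cite{BrMa92} recovered a locally trivial double Lie
groupoid from its core diagram, and Obster \cite{Obster26} has recently
extended this to double groupoids that are core-transitive in one
direction only. The infinitesimal statement is the main theorem of Jotz
Lean and Mackenzie \cite[Theorem 1.1 and \S5.5]{JoMa21}. This paper proves
it in the following form, where $D'$ is in addition allowed to be
arbitrary.

\begin{thm}\label{main}
  Let $M$ be a smooth manifold.
  \begin{enumerate}
  \item Each transitive core diagram over $M$ is the core diagram of a
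    double Lie algebroid.
  \item Let $D$ and $D'$ be double Lie algebroids over $M$, with $D$
    transitive. Each morphism $\mathcal C(D)\to\mathcal C(D')$ is induced
    by exactly one morphism $D\to D'$.
  \end{enumerate}
  Hence $\mathcal C\colon\DLA(M)\to\CD(M)$ is an equivalence of
  categories, and the core diagram determines a transitive double Lie
  algebroid up to a canonical isomorphism.
\end{thm}

The proof in \cite{JoMa21} is modelled on the one for groupoids. An action
of $TC$ on $A$ defines a comma double Lie algebroid $TC\oplus_{TM}A$. This
is divided by an ideal on one side and by an infinitesimal ideal system on
the other, and the two quotients are shown to agree. The conditions on
objects and on morphisms are then checked by expanding them, first for the
comma object and then for its quotient.

The proof given here starts instead from the equation
\begin{equation}\label{key}
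  \nabla_{\da_Ax}\,y-\Delta_{\da_By}\,x=[x,y],\qquad x,y\in\Gamma(C),
  \tag{$*$}
\end{equation}
for an $A$-connection $\nabla$ and a $B$-connection $\Delta$ on $C$. In
\cite{GrJoMaMe18} it computes the core bracket of a decomposed double Lie
algebroid. Here the bracket is given and the connections are the unknowns.
Solutions exist because the kernels commute, and any two of them define
isomorphic structures on $A\times_MB\times_MC$. The compatibility of the
curvatures, which is the longest verification in \cite{JoMa21}, may
therefore be tested locally on a solution with $\nabla$ flat, where it is
immediate.

As in \cite{JoMa21}, double Lie algebroids are handled through the
description by $2$-representations of
\cite{GrMe10a,DrJoOr15,GrJoMaMe18}, which does not involve transitivity.
No result of \cite{JoMa21} is used, but several ingredients come from
there: the representation of $A$ on $\ker\da_B$, the choice of an extension
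of it to $C$, and the cancellation of $\da_B$ in uniqueness arguments. The
$2$-representations constructed below are the ones found there for the
quotient. The formula for $\Delta$ is that of a basic connection
\cite{ArCr12}, and \eqref{lie2} adapts the classical formula for the Lie
derivative of an affine connection \cite{Yano57}. The simplification comes
from taking \eqref{key} as a definition, symmetric in $A$ and $B$, and from
the arguments of Proposition \ref{rigid} and Section \ref{sec:matched}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} states the quoted results and recalls the functor
$\mathcal C$. Section \ref{sec:models} solves \eqref{key} and treats
morphisms. Section \ref{sec:matched} shows that the solutions are double
Lie algebroids, and Section \ref{sec:equiv} concludes.

\subsection*{Notation and conventions}
Vector bundles and Lie algebroids have base $M$ unless another base is
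indicated, and all morphisms cover $\id_M$. The anchor of a Lie algebroid
$A$ is $\rho_A$. An $A$-connection $\nabla$ has curvature
$R_\nabla(a_1,a_2)=[\nabla_{a_1},\nabla_{a_2}]-\nabla_{[a_1,a_2]}$ and
exterior covariant derivative $\dr_\nabla$. Induced connections on tensor
bundles keep the same symbol.

\section{Preliminaries}\label{sec:prelim}
This section fixes the algebraic description of double Lie algebroids and
of their core diagrams.

\subsection{Double Lie algebroids and $2$-representations}

A \textbf{$2$-representation} $(\nabla,R)$ of a Lie algebroid $A$ on a
bundle map $\da\colon C\to B$ consists of $A$-connections on $C$ and on $B$
that are intertwined by $\da$, and of a form $R\in\Omega^2(A,\Hom(B,C))$
with $\dr_\nabla R=0$, such that the curvatures on $C$ and on $B$ are
$R\circ\da$ and $\da\circ R$.

Let $\phi_A\colon A\to A'$ be a Lie algebroid morphism. Let $(\nabla',R')$
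be a $2$-representation of $A'$ on $\da'\colon C'\to B'$, pulled back to
$A$ along $\phi_A$. A \textbf{morphism} $(\nabla,R)\to(\nabla',R')$ over
$\phi_A$ consists of bundle maps $\phi_B\colon B\to B'$ and
$\phi_C\colon C\to C'$ with $\da'\phi_C=\phi_B\da$, and of a form
$\omega\in\Omega^1(A,\Hom(B,C'))$ with
\begin{equation}\label{mor}
  \dr_\nabla\phi_C=\omega\circ\da,\qquad
  \dr_\nabla\phi_B=\da'\circ\omega,\qquad
  \dr_\nabla\omega=R'\circ\phi_B-\phi_C\circ R.
\end{equation}
Explicitly, the first equation is
$\nabla'_{\phi_Aa}\phi_Cc-\phi_C\nabla_ac=\omega(a,\da c)$.

\begin{df}[\cite{GrJoMaMe18}]
  A $2$-representation $(\nabla,R)$ of $A$ on $\da_B\colon C\to B$ and a
  $2$-representation $(\Delta,S)$ of $B$ on $\da_A\colon C\to A$ are
  \textbf{matched} if the following hold for all sections $a,a_i$ of $A$,
  $b,b_i$ of $B$ and $c,x,y$ of $C$.
  \begin{enumerate}
  \item[(M0)] $\rho_A\da_A=\rho_B\da_B$ and
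    $[\rho_Aa,\rho_Bb]=\rho_B\nabla_ab-\rho_A\Delta_ba$.
  \item[(M1)] $\nabla_{\da_Ax}y-\Delta_{\da_By}x$ is skew-symmetric in $x$
    and $y$.
  \item[(M2)] $[a,\da_Ac]=\da_A\nabla_ac-\Delta_{\da_Bc}a$.
  \item[(M3)] $[b,\da_Bc]=\da_B\Delta_bc-\nabla_{\da_Ac}b$.
  \item[(M4)] $\Delta_b\nabla_ac-\nabla_a\Delta_bc-\nabla_{\Delta_ba}c
    +\Delta_{\nabla_ab}c=S(b,\da_Bc)a-R(a,\da_Ac)b$.
  \item[(M5)] $\da_AR(a_1,a_2)b=-\Delta_b[a_1,a_2]+[\Delta_ba_1,a_2]
    +[a_1,\Delta_ba_2]+\Delta_{\nabla_{a_2}b}a_1
    -\Delta_{\nabla_{a_1}b}a_2$.
  \item[(M6)] $\da_BS(b_1,b_2)a=-\nabla_a[b_1,b_2]+[\nabla_ab_1,b_2]
    +[b_1,\nabla_ab_2]+\nabla_{\Delta_{b_2}a}b_1
    -\nabla_{\Delta_{b_1}a}b_2$.
  \item[(M7)] $\dr_\nabla S=\dr_\Delta R$ in
    $\Gamma(\wedge^2A^*\otimes\wedge^2B^*\otimes C)$, where $S$ is read in
    $\Omega^1(A,\wedge^2B^*\otimes C)$ and $R$ in
    $\Omega^1(B,\wedge^2A^*\otimes C)$.
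  \end{enumerate}
\end{df}

Condition (M0) is listed only in the preprint version of
\cite{GrJoMaMe18}. It is kept here so that either version applies.

A double vector bundle $D$ with sides $A,B$ and core $C$ has a
\textbf{decomposition}, that is, an isomorphism with $A\times_MB\times_MC$
which is the identity on the sides and the core; see
\cite[\S2]{GrJoMaMe18}. In decompositions, the morphisms of double vector
bundles $D\to D'$ are the maps
\begin{equation}\label{Phi}
  \Phi(a,b,c)=\bigl(\phi_Aa,\ \phi_Bb,\ \phi_Cc+\omega(a,b)\bigr)
\end{equation}
with bundle maps $\phi_A,\phi_B,\phi_C$ and
$\omega\in\Gamma(A^*\otimes B^*\otimes C')$. A \textbf{double Lie
algebroid} \cite{Mackenzie11} is a double vector bundle with VB-algebroid
structures on $D\to A$ and on $D\to B$, whose duals form a Lie bialgebroid
over $C^*$. A \textbf{morphism} of double Lie algebroids is a morphism of
both VB-algebroids. These notions are only needed through the next theorem.

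\begin{thm}\label{dictionary}
  Let $D$ and $D'$ be double vector bundles with chosen decompositions.
  \begin{enumerate}
  \item \emph{\cite{GrMe10a}} The VB-algebroid structures on $D\to B$ over
    a Lie algebroid $A$, with core-anchor $\da_B$, correspond bijectively
    to the $2$-representations of $A$ on $\da_B\colon C\to B$.
  \item \emph{\cite[Theorem 4.11]{DrJoOr15}} Given such structures on $D$
    and $D'$, the map \eqref{Phi} is a VB-algebroid morphism if and only
    if $\phi_A$ is a Lie algebroid morphism and $(\phi_B,\phi_C,\omega)$
    is a morphism of $2$-representations over $\phi_A$.
  \item \emph{\cite[Theorem 3.6]{GrJoMaMe18}} VB-algebroid structures on
    $D\to B$ and on $D\to A$ form a double Lie algebroid if and only if
    their $2$-representations $(\nabla,R)$ and $(\Delta,S)$ are matched.
  \item \emph{\cite[Remark 3.5, Proposition 4.5]{GrJoMaMe18}} In that case
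    the core Lie algebroid $C$ has the anchor $\rho_A\da_A=\rho_B\da_B$
    and the bracket given by \eqref{key}.
  \end{enumerate}
\end{thm}

\subsection{Core diagrams}

\begin{df}[\cite{JoMa21}]
  A \textbf{core diagram} is a pair of Lie algebroid morphisms
  $\da_A\colon C\to A$ and $\da_B\colon C\to B$ such that $[x,y]=0$ for
  all $x,y\in\Gamma(C)$ with $\da_Ax=0$ and $\da_By=0$. It is
  \textbf{transitive} if $\da_A$ and $\da_B$ are surjective. A
  \textbf{morphism} of core diagrams is a triple $(\phi_A,\phi_B,\phi_C)$
  of Lie algebroid morphisms with $\da_{A'}\phi_C=\phi_A\da_A$ and
  $\da_{B'}\phi_C=\phi_B\da_B$.
\end{df}

The core-anchors of a double Lie algebroid $D$ form a core diagram
$\mathcal C(D)$. Indeed, applying $\da_A$ or $\da_B$ to \eqref{key} and
using (M2) or (M3) shows that they preserve brackets, and the left-hand
side of \eqref{key} vanishes if $\da_Ax=0$ and $\da_By=0$.

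Suppose next that \eqref{key} holds on $C$ and on $C'$. For bundle maps
$\phi_A,\phi_B,\phi_C$ commuting with the core-anchors, and
$x,y\in\Gamma(C)$, put
\begin{align*}
  \omega_A(x,y)&=\nabla'_{\phi_A\da_Ax}\phi_Cy-\phi_C\nabla_{\da_Ax}y,\\
  \omega_B(x,y)&=\Delta'_{\phi_B\da_By}\phi_Cx-\phi_C\Delta_{\da_By}x.
\end{align*}
By \eqref{key},
\begin{equation}\label{defect}
  \omega_A(x,y)-\omega_B(x,y)=[\phi_Cx,\phi_Cy]-\phi_C[x,y].
\end{equation}
If \eqref{Phi} is a morphism of double Lie algebroids, then both terms on
the left equal $\omega(\da_Ax,\da_By)$ by \eqref{mor}. So $\phi_C$
preserves brackets, and it preserves anchors because $\phi_A$ does. This
makes $\mathcal C$ a functor, with
$\mathcal C(\Phi)=(\phi_A,\phi_B,\phi_C)$.

\section{Models of a transitive core diagram}\label{sec:models}
This section constructs two VB-algebroid structures from a transitive core
diagram, and shows that they depend functorially on the diagram.

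\begin{df}
  A \textbf{model} of a core diagram consists of a $2$-representation
  $(\nabla,R)$ of $A$ on $\da_B$ and a $2$-representation $(\Delta,S)$ of
  $B$ on $\da_A$ that satisfy \eqref{key}.
\end{df}

A model equips $A\times_MB\times_MC$ with two VB-algebroid structures. By
Theorem \ref{dictionary}, the decomposed double Lie algebroids with a given
core diagram are exactly its matched models. Since the bracket is
skew-symmetric, \eqref{key} is preserved when $(A,\nabla,R)$ and
$(B,\Delta,S)$ are exchanged. The words \emph{by symmetry} always refer to
this exchange.

The following lemma is in the spirit of the classification of regular
VB-algebroids in \cite{GrMe10a}.

\begin{lem}\label{cancel}
  Let $\da\colon C\to B$ be a surjective bundle map.
  \begin{enumerate}
  \item An $A$-connection on $C$ that restricts to a flat connection on
    $\ker\da$ is part of a $2$-representation of $A$ on $\da$.
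  \item In \eqref{mor}, the first equation implies the other two.
  \end{enumerate}
\end{lem}

\begin{proof}
  (1) The connection descends to $B$, and its curvature $R_\nabla$ on $C$
  factors as $R\circ\da$. The curvature on $B$, composed with $\da$, is
  $\da\circ R_\nabla=\da\circ R\circ\da$. The Bianchi identity gives
  $(\dr_\nabla R)\circ\da=\dr_\nabla R_\nabla=0$. Now cancel $\da$ on the
  right.

  (2) Since $\da$ and $\da'$ are parallel, the first equation gives
  \begin{align*}
    (\dr_\nabla\phi_B)\circ\da&=\da'\circ\dr_\nabla\phi_C
      =\da'\circ\omega\circ\da,\\
    (\dr_\nabla\omega)\circ\da&=\dr_\nabla^2\phi_C
      =R_{\nabla'}\circ\phi_C-\phi_C\circ R_\nabla
      =(R'\circ\phi_B-\phi_C\circ R)\circ\da.
  \end{align*}
  Cancel $\da$ again.
\end{proof}

\begin{prop}\label{exist}
  Each transitive core diagram has a model. If $B$ is trivial as a vector
  bundle, then it has a model in which $C$ has $\nabla$-parallel sections
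  $c_1,\ldots,c_n$ lifting a frame of $B$, and $\nabla$ is flat.
\end{prop}

\begin{proof}
  The subbundle $K=\ker\da_B$ is an ideal of $C$ with zero anchor. As it
  commutes with $\ker\da_A$, the formula
  \[
    \nabla_{\da_Ax}k=[x,k],\qquad x\in\Gamma(C),\ k\in\Gamma(K),
  \]
  defines an $A$-connection on $K$. It is flat by the Jacobi identity.
  Choose a splitting $C\simeq K\oplus B$, and extend $\nabla$ to $C$ by
  taking the direct sum with any $A$-connection on $B$. If $B$ is trivial,
  take the connection for which a given frame is parallel. Then $\nabla$
  is flat and the required sections $c_i$ exist.

  The expression $\nabla_{\da_Ax}y-[x,y]$ is $C^\infty(M)$-linear in $y$
  and vanishes for $y\in\Gamma(K)$. Hence
  \[
    \Delta_{\da_By}x:=\nabla_{\da_Ax}y-[x,y]
  \]
  is well defined, and it is a $B$-connection by the Leibniz rule for the
  bracket. Equation \eqref{key} holds by construction. For
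  $x\in\Gamma(\ker\da_A)$ it reads $\Delta_{\da_By}x=[y,x]$, so $\Delta$
  restricts to a flat connection on $\ker\da_A$. Lemma \ref{cancel}(1) now
  applies to both $\nabla$ and $\Delta$.
\end{proof}

\begin{prop}\label{rigid}
  Let $(\phi_A,\phi_B,\phi_C)$ be a morphism from a transitive core
  diagram to an arbitrary one, and fix a model of each. Then there is
  exactly one $\omega$ for which \eqref{Phi} is a morphism of both
  VB-algebroid structures.
\end{prop}

\begin{proof}
  By Theorem \ref{dictionary}(2) and Lemma \ref{cancel}(2), applied to
  each side, the condition on $\omega$ is that
  \begin{equation}\label{omega}
    \omega_A(x,y)=\omega(\da_Ax,\da_By)=\omega_B(x,y)
    \qquad\text{for all }x,y\in\Gamma(C).
  \end{equation}
  Equation \eqref{defect} gives $\omega_A=\omega_B$. The map $\omega_A$ is
  $C^\infty(M)$-linear in $x$ and vanishes if $\da_Ax=0$, while $\omega_B$
  is $C^\infty(M)$-linear in $y$ and vanishes if $\da_By=0$. Their common
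  value therefore descends to a unique tensor $\omega$ on $A\otimes B$.
\end{proof}

\section{The matched pair conditions}\label{sec:matched}
This section shows that in the transitive case, the single equation
\eqref{key} implies all of (M0)--(M7).

\begin{thm}\label{matched}
  Each model of a transitive core diagram is matched.
\end{thm}

\begin{proof}
  By transitivity, all sections of $A$ and $B$ can be written $a=\da_Ax$
  and $b=\da_By$ with $x,y\in\Gamma(C)$.

  \medskip\noindent\textbf{Conditions (M0)--(M3).} The equality
  $\rho_A\da_A=\rho_C=\rho_B\da_B$ holds in any core diagram, and (M1) is
  clear from \eqref{key}. Applying $\rho_C$ to \eqref{key} gives the rest
  of (M0). Applying $\da_A$ gives (M2), and (M3) follows by symmetry.

  \medskip\noindent\textbf{Conditions (M4)--(M6).} For sections of $C$,
  abbreviate $\nabla_x=\nabla_{\da_Ax}$ and $\Delta_y=\Delta_{\da_By}$.
  These are two $C$-connections on $C$, related by
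  $[x,y]=\nabla_xy-\Delta_yx$. Their curvatures are
  \[
    R(x,y)z:=R(\da_Ax,\da_Ay)\da_Bz,\qquad
    S(x,y)z:=S(\da_Bx,\da_By)\da_Az.
  \]
  The core-anchors intertwine the connections, so that
  $\nabla_{\Delta_ba}=\nabla_{\Delta_yx}$ and
  $\Delta_{\nabla_ab}=\Delta_{\nabla_xy}$. Define the Lie derivative of
  $\nabla$ along $c\in\Gamma(C)$ by
  \[
    (\Lie_c\nabla)(x,y)=[c,\nabla_xy]-\nabla_{[c,x]}y-\nabla_x[c,y],
  \]
  and define $\Lie_c\Delta$ in the same way. By \eqref{key} and the Jacobi
  identity,
  \begin{equation}\label{lie1}
    (\Lie_c\nabla)(x,y)-(\Lie_c\Delta)(y,x)
    =[c,[x,y]]-[[c,x],y]-[x,[c,y]]=0.
  \end{equation}
  Substituting $[c,z]=\nabla_cz-\Delta_zc$ in the first and last terms of
  $\Lie_c\nabla$ yields the first of the following equations. The second
  holds by symmetry.
  \begin{equation}\label{lie2}
    \begin{split}
      (\Lie_c\nabla)(x,y)&=R(c,x)y+\nabla_x\Delta_yc-\Delta_{\nabla_xy}c,\\
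      (\Lie_c\Delta)(y,x)&=S(c,y)x+\Delta_y\nabla_xc-\nabla_{\Delta_yx}c.
    \end{split}
  \end{equation}
  The two right-hand sides are equal by \eqref{lie1}, and this is (M4).

  Now solve the first line of \eqref{lie2} for $R$, and use \eqref{lie1}:
  \begin{align*}
    R(c,x)y&=[c,\Delta_yx]-\Delta_{[c,y]}x-\Delta_y[c,x]
             -\nabla_x\Delta_yc+\Delta_{\nabla_xy}c\\
           &=-\Delta_y[c,x]+[\Delta_yc,x]+[c,\Delta_yx]
             +\Delta_{\nabla_xy}c-\Delta_{\nabla_cy}x.
  \end{align*}
  The second step uses \eqref{key} twice, as
  $\nabla_x\Delta_yc=[x,\Delta_yc]+\Delta_{\Delta_yc}x$ and as
  $[c,y]+\Delta_yc=\nabla_cy$. Applying $\da_A$ gives (M5) for
  $a_1=\da_Ac$ and $a_2=\da_Ax$. Condition (M6) follows by symmetry.

  \medskip\noindent\textbf{Condition (M7).} This condition is local, so
  $B$ may be assumed trivial as a vector bundle. Apply Proposition
  \ref{rigid} to the identity morphism. It shows that the pairs of
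  VB-algebroid structures defined by any two models are isomorphic, via a
  map $(a,b,c)\mapsto(a,b,c+\omega(a,b))$. By Theorem \ref{dictionary}(3),
  one model is thus matched if and only if all of them are. As (M0)--(M6)
  hold in every model, it suffices to prove (M7) for the flat model of
  Proposition \ref{exist}.

  In that model $R=0$, and the sections $c_i$ and the frame $b_i=\da_Bc_i$
  are $\nabla$-parallel. Condition (M4) for $b=b_i$ and $c=c_j$ becomes
  \[
    S(b_i,b_j)=-\dr_\nabla(\Delta_{b_i}c_j)\ \in\ \Omega^1(A,C).
  \]
  Since the frame is parallel and $\nabla$ is flat,
  \[
    (\dr_\nabla S)(b_i,b_j)=\dr_\nabla\bigl(S(b_i,b_j)\bigr)
    =-\dr_\nabla^2(\Delta_{b_i}c_j)=0.
  \]
  Hence $\dr_\nabla S=0=\dr_\Delta R$.
\end{proof}

\section{The equivalence of categories}\label{sec:equiv}
This section assembles the preceding results.

\begin{proof}[Proof of Theorem \ref{main}]
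  A transitive core diagram has a model by Proposition \ref{exist}, and
  this model is matched by Theorem \ref{matched}. It is therefore a double
  Lie algebroid structure on $A\times_MB\times_MC$ with the given core
  diagram. This proves (1). For (2), choose decompositions of $D$ and
  $D'$. They provide models of $\mathcal C(D)$ and $\mathcal C(D')$, and
  the claim is Proposition \ref{rigid}.

  So $\mathcal C\colon\DLA(M)\to\CD(M)$ is surjective on objects and fully
  faithful, hence an equivalence. If two transitive double Lie algebroids
  have the same core diagram, then its identity morphism lifts to a unique
  isomorphism between them.
\end{proof}

\begin{rem}
  A quasi-inverse $\mathcal D$ can be defined without choices: identify
  the double Lie algebroids given by all the models of a diagram along
  these unique isomorphisms, and lift morphisms by (2). Then
  $\mathcal C\circ\mathcal D=\id$. For \emph{any} functor $\mathcal D$
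  with this property, the isomorphisms $\mathcal D\mathcal C(D)\to D$
  lifting the identities are natural in $D$, by the uniqueness in (2).
  This applies in particular to the functor constructed in \cite{JoMa21},
  which is therefore canonically isomorphic to the one obtained here.
\end{rem}

\begin{rem}
  The integration theorem in \cite[\S6]{JoMa21} combines the equivalence
  above with arguments on Lie groupoids. Those arguments are independent
  of the way the equivalence is proved, and are not revisited here.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ArCr12} C.~Arias Abad and M.~Crainic, Representations up to
  homotopy of Lie algebroids, \emph{J. Reine Angew. Math.} 663 (2012),
  91--126.

\bibitem{BrMa92} R.~Brown and K.~C.~H.~Mackenzie, Determination of a double
  Lie groupoid by its core diagram, \emph{J. Pure Appl. Algebra} 80 (1992),
  237--272.

\bibitem{DrJoOr15} T.~Drummond, M.~Jotz Lean and C.~Ortiz, VB-algebroid
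  morphisms and representations up to homotopy, \emph{Differential Geom.
  Appl.} 40 (2015), 332--357; arXiv:1302.3987.

\bibitem{GrJoMaMe18} A.~Gracia-Saz, M.~Jotz Lean, K.~C.~H.~Mackenzie and
  R.~A.~Mehta, Double Lie algebroids and representations up to homotopy,
  \emph{J. Homotopy Relat. Struct.} 13 (2018), 287--319; arXiv:1409.1502.

\bibitem{GrMe10a} A.~Gracia-Saz and R.~A.~Mehta, Lie algebroid structures
  on double vector bundles and representation theory of Lie algebroids,
  \emph{Adv. Math.} 223 (2010), 1236--1275.

\bibitem{JoMa21} M.~Jotz Lean and K.~C.~H.~Mackenzie, Transitive double Lie
  algebroids via core diagrams, arXiv:2103.13189 (2021).

\bibitem{Mackenzie92} K.~C.~H.~Mackenzie, Double Lie algebroids and
  second-order geometry, I, \emph{Adv. Math.} 94 (1992), 180--239.

\bibitem{Mackenzie00} K.~C.~H.~Mackenzie, Double Lie algebroids and
  second-order geometry, II, \emph{Adv. Math.} 154 (2000), 46--75.

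\bibitem{Mackenzie11} K.~C.~H.~Mackenzie, Ehresmann doubles and Drinfel'd
  doubles for Lie algebroids and Lie bialgebroids, \emph{J. Reine Angew.
  Math.} 658 (2011), 193--245.

\bibitem{Obster26} L.~Obster, Fat Lie theory, arXiv:2603.08176 (2026).

\bibitem{Yano57} K.~Yano, \emph{The Theory of Lie Derivatives and its
  Applications}, North-Holland, Amsterdam, 1957.

\end{thebibliography}

\end{document}
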